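# EPW-sextics: taxonomy in every dimension and every characteristic

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $V$ be a $6$-dimensional vector space over an algebraically closed field $k$. Wedge product and a volume form make $\bigwedge^3V$ a symplectic space. Let $\mathbb{LG}$ be its Lagrangian Grassmannian, which has dimension $55$. For $A\in\mathbb{LG}$ put
$$Y_A:=\{[v]\in\mathbb P(V)\mid A\cap (v\wedge\textstyle\bigwedge^2V)\neq0\},\qquad \Theta_A:=\mathbb P(A)\cap \mathrm{Gr}(3,V).$$
Unless it is all of $\mathbb P(V)$, the degeneracy locus $Y_A$ is one of the sextics of Eisenbud, Popescu and Walter [EPW]. O'Grady [OG1] showed that a general complex EPW-sextic has a hyperkähler double cover. The scheme $\Theta_A$, which parametrizes pairwise incident planes, controls the worst degenerations of these fourfolds. We study the closed sets
$$\Sigma_\infty^d:=\{A\in\mathbb{LG}\mid \dim\Theta_A\ge d\},\qquad d\ge1 .$$

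Over $\mathbb C$, Morin [M] proved that an irreducible family of pairwise incident planes lies in one of six maximal families. O'Grady deduced that $\Sigma^1_\infty$ has $12$ irreducible components [OG2, Theorem 3.37]. For $d\ge2$ he obtained necessary conditions for membership in $\Sigma^d_\infty$, and noted that they are not sufficient [OG2, Theorems 3.26 and 3.36]. The later work known to us concerns GIT stability [OG4] or finite $\Theta_A$ [OG3, KV, DM].

Our main result, Theorem 3.5, gives the irreducible components of $\Sigma_\infty^d$ and their dimensions **for every $d$ and in every characteristic**. For $d=1,\dots,6$ the number of components is
$$12,\quad 12,\quad 10,\quad 6,\quad 3,\quad 2,$$
with one exception: **in characteristic $2$ the set $\Sigma^1_\infty$ has a thirteenth component**. We also give a necessary and sufficient linear-algebra condition for $\dim\Theta_A\ge d$.

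The exception has a geometric source. Morin's list is complete in every characteristic other than $2$. In characteristic $2$ there is exactly one further family up to projectivities, a rational curve of degree $14$ (Theorem 2.5).

As an application, if $\operatorname{char}k\ne2$ the set $\mathbb N(V):=\{A\mid Y_A=\mathbb P(V)\}$ has five irreducible components, of codimensions $23,26,27,28,32$. Our count also corrects one entry of [OG2, Table 4]: the component of Type $\mathbf Q$ has codimension $13$, not $9$. We do not list the reducible schemes $\Theta_A$ that occur for special $A$.

Section 2 introduces certain varieties of planes, which we call models, and proves the extension of Morin's theorem. Section 3 shows that the components of $\Sigma^d_\infty$ correspond to the $d$-dimensional linear sections of the models. The proofs do not use the classifications in [M] or [OG2].

**Notation and conventions.** A *plane* is a point of $G:=\mathrm{Gr}(3,V)\subset\mathbb P(\bigwedge^3V)$, and $V_i$ denotes a subspace of dimension $i$. The affine tangent space to $G$ at $W$ is the Lagrangian $S_W:=\bigwedge^2W\wedge V$. For $U\in G$ we put
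$$J_{V_1}:=\{W\mid W\supset V_1\},\qquad I_U:=\{W\mid \dim (W\cap U)\ge2\}.$$
For a subspace $L\subset \bigwedge^3V$, let $\Theta_L$ be the scheme $\mathbb P(L)\cap G$. For closed irreducible $Z\subset G$, let $L_Z\subset\bigwedge^3V$ be its span, and let
$$c(Z):=\dim L_Z-1-\dim Z .$$
The set $Z^\perp:=G\cap\mathbb P(L_Z^\perp)$ consists of the planes meeting every plane of $Z$. A *family* is a closed irreducible $\Theta\subset G$ of positive dimension whose planes are pairwise incident; equivalently, $L_\Theta$ is isotropic. The annihilators of its planes form the *dual* family.

"General" refers to a dense open set. "Generic" points take values in an algebraically closed field $\Omega$ of infinite transcendence degree over $k$. Points $x_1,\dots,x_n$ of $\Theta$ are *independent* if $(x_1,\dots,x_n)$ is generic in $\Theta^n$. Any two independent $n$-tuples are conjugate under $\operatorname{Aut}(\Omega/k)$. By the Nullstellensatz, containment in a projective transform of a given variety may be checked over $\Omega$.

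## 2. Pairwise incident planes

### 2.1. Points and hyperplanes attached to a family

Let $\Theta$ be a family, and write $W_x$ for the plane corresponding to $x$. If two independent planes meet in dimension $2$, then any two distinct planes do. In that case they all contain a fixed $V_2$ or all lie in a fixed $V_4$.

Suppose that this does not happen. For independent $x,y$ we then have a point and a hyperplane
$$p_{xy}:=W_x\cap W_y,\qquad h_{xy}:=W_x+W_y .$$
We also view $h_{xy}$ as the point $\bigwedge^2(h_{xy}/W_x)$ of $\mathbb P(\bigwedge^2(V/W_x))$. Fix $x$ and let $y$ vary. Let $a$, $b$ and $r$ be the dimensions of the vector spaces spanned by the $p_{xy}$, the $h_{xy}$ and the tensors $p_{xy}\otimes h_{xy}$ respectively. Duality exchanges $a$ and $b$. The map $y\mapsto p_{xy}\otimes h_{xy}$ is the tangential projection used in [KV, §2].

**Lemma 2.1.**

1. $\max(a,b)\le r=\dim L_\Theta-\dim(L_\Theta\cap S_{W_x})\le c(\Theta)$.
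2. $a=1$ if and only if the planes have a common point, and $b=1$ if and only if they lie in a common hyperplane.
3. If $a=2$, then $\Theta\subset I_U$ with $U$ the span of all the $p_{xy}$. If $b=2$, then $\Theta\subset I_U$ with $U$ the intersection of all the $h_{xy}$. Conversely, $\Theta\subset I_U$ implies $a,b\le2$.

*Proof.* The image of $\bigwedge^3W_y$ in
$$(\textstyle\bigwedge^3W_x)^\perp/S_{W_x}=W_x\otimes\bigwedge^2(V/W_x)$$
is $p_{xy}\otimes h_{xy}$. Moreover $L_\Theta\cap S_{W_x}$ contains the affine tangent space to $\Theta$. This gives (1), and (2) is immediate.

Suppose $a=2$, and let $P_x\subset W_x$ be the span of the $p_{xy}$. For independent $s,t$ the space $U:=P_s+P_t$ has dimension $3$. If $x$ is generic over $k(s,t)$, then $P_x=p_{xs}+p_{xt}\subset U$. Hence $\Theta\subset I_U$. The case $b=2$ is dual. Conversely, if $\Theta\subset I_U$ then $p_{xy}\subset U\cap W_x$, so $a\le2$, and dually $b\le2$. ∎

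A family is *elementary* if it lies in some $J_{V_1}$, $\mathrm{Gr}(3,V_5)$ or $I_U$. By Lemma 2.1, a family is non-elementary exactly when $a=3$ and its planes span $V$. In that case $b=3$ too.

**Lemma 2.2.** *Let $\Theta$ be non-elementary.*

1. *For independent $x_1,\dots,x_4$, the six points $p_{x_ix_j}$ give a basis of $V$, and $W_{x_i}$ is spanned by the three that involve $x_i$.*
2. *A projectivity fixing every plane of $\Theta$ is the identity.*

*Proof.* Since $a=3$, the three points span $W_{x_i}$. Since $h_{x_1x_2}\ne h_{x_1x_3}$, the planes $W_{x_1},W_{x_2},W_{x_3}$ span $V$. This proves (1). A projectivity as in (2) fixes all the $p_{xy}$, and their closure is an irreducible variety spanning $\mathbb P(V)$. ∎

### 2.2. A menagerie

A *model* is a projective transform of one of the following families. The names of the Types are those of [OG2], without subscripts.

**Elementary models.**

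- Type $\mathcal F$: the planes containing a fixed $V_2$.
- Type $\mathcal D$: the planes with $V_1\subset W\subset V_5$.
- Type $\mathcal A$: $J_{V_1}$.
- Type $\mathcal C$: $I_U$. The map $W\mapsto(W\cap U,(W+U)/U)$ exhibits it as the cone with vertex $U$ over $\mathbb P(U^\vee)\times\mathbb P(V/U)$.
- Type $\mathcal E$: $J_{V_1}\cap I_U$, where $V_1\subset U$.
- Type $\mathbf Q$: the cone in $I_U$ over the graph of a projectivity $\phi\colon\mathbb P(U^\vee)\to\mathbb P(V/U)$.

**Classical non-elementary models.**

- Type $\mathbf S$: the planes $u\wedge E$, where $V=\bigwedge^2E$, $\dim E=4$ and $[u]\in\mathbb P(E)$. They form one ruling of a smooth quadric.
- Type $\mathbf R$: the planes $u\wedge E$ with $[u]$ on a twisted cubic.
- Type $\mathbf T$: the planes $l\cdot B$, where $B$ is the space of linear forms in three variables, $V=\operatorname{Sym}^2B$ and $[l]\in\mathbb P(B)$.

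Passing to dual families gives Types $\mathcal F^\vee,\mathcal E^\vee,\mathcal A^\vee,\mathbf T^\vee$.

**The exceptional model.** This exists only if $\operatorname{char}k=2$. Put $u:=t+1$, and let $W_t\subset k^3\oplus k^3$ be the graph of
$$M(t)=\begin{pmatrix}t^3&t&0\\ t^6u&t^3u&t\\ t^6u^2&t^5u^2&t^2u\end{pmatrix}.$$
The closure of $\{W_t\}$ is the model of Type $\Xi$.

To compute with it we use the following coordinates. In any characteristic, the graph of a $3\times 3$ matrix $M$ has Plücker coordinates $(1,M,\operatorname{cof}M,\det M)$. In the corresponding homogeneous coordinates $(z_0,M,N,w)$, the following equations hold on $G$:
$$\operatorname{cof}M=z_0N,\qquad \operatorname{cof}N=wM,\qquad MN^{\mathsf T}=M^{\mathsf T}N=z_0w\,\mathrm{Id}.\tag{2.1}$$

**Claim 2.3.** *A model $X$ of Type $\Xi$ is a non-elementary family of degree $14$. It lies in no model of Type $\mathbf S$, $\mathbf T$ or $\mathbf T^\vee$. The space $L_X$ is Lagrangian, and $\Theta_{L_X}$ is generically reduced with support $X$.*

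*Proof.* Consider the cubics
$$f_1=\xi^3+\xi^2+\xi\eta+\eta^2,\qquad f_2=\xi^2\eta+\xi\eta+\eta^2,\qquad f_3=\eta^3+\xi\eta^2+\eta^2 .$$
Let $\Lambda_t\subset\mathbb A^2$ be the line $\eta=t\xi+t^3$. Substitution shows that on $\Lambda_t$
$$f_1=\xi^3+(t^2+t+1)\xi^2+t^3\xi+t^6,\qquad (\eta,f_2,f_3)^{\mathsf T}=M(t)\,(1,\xi,f_1)^{\mathsf T}.$$
Hence $(1,\xi,f_1,\eta,f_2,f_3)$ maps $\Lambda_t$ onto a dense subset of an irreducible cubic in $\mathbb P(W_t)$. For $s\ne t$, the lines $\Lambda_s,\Lambda_t,\Lambda_{s+t}$ all pass through $(s^2+st+t^2,\ st(s+t))$. So $X$ is a family.

Since $M(t)-M(0)$ has rank $2$ for $t\neq0$, two general planes meet in a single point. For fixed $t$ the points $p_{ts}$ trace the cubic above, so $a=3$. The six polynomials are linearly independent, so the planes span $V$. Thus $X$ is non-elementary.

We exclude the three classical Types in turn.

- In Type $\mathbf T^\vee$, the points $p_{ts}$ with $t$ fixed lie on a conic, the Veronese image of a line.
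- In Type $\mathbf T$, three distinct planes have no common point, by unique factorization.
- In Type $\mathbf S$, three concurrent planes lie in a tangent hyperplane of the quadric. The product of the equations of $\Lambda_s,\Lambda_t,\Lambda_{s+t}$ would then be a combination of our six polynomials. Its coefficients of $\eta^3$ and $\xi\eta^2$ are $1$ and $0$, whereas these two coefficients agree in each of the six polynomials.

Next put
$$z_i=t^i\ (0\le i\le4),\quad z_6=t^5u,\quad z_7=t^6u,\quad z_8=t^6u^2,\quad z_{10}=t^7u^3,\quad z_{14}=t^9u^5 .$$
The Plücker coordinates of $W_t$ are $z_0$, $w=0$, and
$$M=\begin{pmatrix}z_3&z_1&0\\ z_7&z_3+z_4&z_1\\ z_8&z_6+z_7&z_2+z_3\end{pmatrix},\qquad N=\begin{pmatrix}z_6+z_7+z_8&z_{10}&z_{14}\\ z_3+z_4&z_6&z_{10}\\ z_2&z_4&z_8\end{pmatrix}.$$
As $\deg z_i=i$, the curve has degree $14$, $\dim L_X=10$, and the $z_i$ are coordinates on $L_X$. We solve (2.1) on $L_X$.

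Suppose $z_0=1$, and use $\operatorname{cof}M=N$. The entries $(3,1),(3,2),(2,1)$ give $z_i=z_1^i$ for $i\le4$. The entry $(2,2)$ gives $z_6$, and the sum of $(1,1)$ and $(3,3)$ gives $z_7$. Then $(3,3),(1,2),(1,3)$ give $z_8,z_{10},z_{14}$. All are polynomials in $z_1$, so this part of $\Theta_{L_X}$ is the reduced affine curve.

Suppose $z_0=0$. Then $M$ and $N$ have rank at most $1$, and we obtain successively:

- $z_1^2=0$, from a minor of $M$;
- $z_3(z_2+z_3)=z_2(z_2+z_3)=z_2z_3=0$, from a minor of $M$, $(M^{\mathsf T}N)_{31}$ and $(MN^{\mathsf T})_{13}$;
- $z_4^2=0$, from a minor of $N$;
- $z_7(z_6+z_7)=z_6(z_6+z_7)=z_6z_7=0$, from a minor of $M$, $(MN^{\mathsf T})_{32}$ and $(M^{\mathsf T}N)_{12}$;
- $z_8^2=z_{10}^2=0$, from $(MN^{\mathsf T})_{31}$ and a minor of $N$.

Only the point $t=\infty$ remains. ∎

For a model $X$ put $n:=\dim X$ and $m:=\dim L_X=n+c(X)+1$. Let $o$ be the dimension of its $PGL(V)$-orbit. Dual Types have the same invariants.

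**Table 1. The models.**

| Type | $X$ | $n$ | $c(X)$ | $\deg X$ | $o$ |
|---|---|---|---|---|---|
| $\mathcal F,\mathcal F^\vee$ | $\mathbb P^3$ | 3 | 0 | 1 | 8 |
| $\mathcal D$ | smooth quadric | 4 | 1 | 2 | 9 |
| $\mathcal E,\mathcal E^\vee$ | cone over $\mathbb P^1\times\mathbb P^2$ | 4 | 2 | 3 | 11 |
| $\mathbf Q$ | cone over $v_2(\mathbb P^2)$ | 3 | 3 | 4 | 17 |
| $\mathcal A,\mathcal A^\vee$ | $\mathrm{Gr}(2,5)$ | 6 | 3 | 5 | 5 |
| $\mathcal C$ | cone over $\mathbb P^2\times\mathbb P^2$ | 5 | 4 | 6 | 9 |
| $\mathbf R$ | $v_6(\mathbb P^1)$ | 1 | 5 | 6 | 32 |
| $\mathbf S$ | $v_2(\mathbb P^3)$ | 3 | 6 | 8 | 20 |
| $\mathbf T,\mathbf T^\vee$ | $v_3(\mathbb P^2)$ | 2 | 7 | 9 | 27 |
| $\Xi$ | rational curve | 1 | 8 | 14 | 35 |

Here $v_i$ is the Veronese embedding. The elementary rows follow from the definitions. The nonzero Plücker coordinates of $u\wedge E$ are, up to sign, all the quadratic monomials in $u$. Those of $l\cdot B$ include, up to sign, all the cubic monomials in $l$. So the descriptions of Types $\mathbf R,\mathbf S,\mathbf T$ hold in every characteristic. By Lemma 2.2(2) their stabilizers are $PGL_2$, $PGL_4$ and $PGL_3$, which gives $o$. For Type $\Xi$ see Remark 2.9.

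**Proposition 2.4.** *Let $X$ be a model.*

1. *The scheme $\Theta_{L_X}$ is generically reduced along $X$. Its support is $X$, except for one further point when $\operatorname{char}k=2$ and $X$ has Type $\mathbf T$ or $\mathbf T^\vee$.*
2. *The image in $L_X^\perp/L_X$ of the affine cone over $X^\perp$ has dimension at most $10-m$.*

*Proof.* Item (2) is trivial when $m=10$. Type $\Xi$ is covered by Claim 2.3, and the dual Types follow by duality.

*Elementary Types.* In a chart of $G$ centred at a point of $J_{V_1}$, the span of $J_{V_1}$ imposes the vanishing of a column of $M$. Its decomposable vectors are those divisible by $V_1$. The span $S_U$ of $I_U$ is given by $N=0=w$, and there (2.1) reads $\operatorname{cof}M=0$. This proves (1) for Types $\mathcal A$ and $\mathcal C$. Types $\mathcal F$ and $\mathcal D$ are reduced linear sections of $J_{V_1}$. Types $\mathcal E$ and $\mathbf Q$ are generically reduced linear sections of $I_U$, obtained by requiring $M$ to have a zero column or to be symmetric. This proves (1) for them too.

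For (2) we find $X^\perp$.

- Type $\mathcal F$: $X^\perp$ consists of the planes meeting $V_2$. Its image in $V_2\otimes\bigwedge^2(V/V_2)$ is the cone over $\mathbb P^1\times \mathrm{Gr}(2,4)$, of dimension $6$.
- Type $\mathcal D$: $X^\perp=J_{V_1}\cup\mathrm{Gr}(3,V_5)$. For any other $W$, the space $W\cap V_5$ has a $3$-dimensional complement in $V_5$ containing $V_1$.
- Type $\mathcal E$: $X^\perp=J_{V_1}\cup I_U$. Any other $W$ misses some $V_2$ with $V_1\subset V_2\subset U$, hence a general plane containing that $V_2$.
- Type $\mathbf Q$: $X^\perp=I_U$. A plane $W\in X^\perp$ meets $U$, because $U\in X$. If $\dim(W\cap U)=1$, a general $W'\in X$ satisfies $W\cap(W'+U)=W\cap U\not\subset W'$, so it misses $W$.

In the last three cases each component of $X^\perp$ spans a Lagrangian containing $L_X$, which gives (2).

*Types $\mathbf S$ and $\mathbf R$.* A plane $W$ meets $u\wedge E$ if and only if $[u]$ lies on a line parametrized by $\mathbb P(W)\cap\mathrm{Gr}(2,E)$. Suppose $W$ is not of the form $u\wedge E$. Then these lines sweep out a plane, two planes, or a smooth quadric, and in the last case $\mathbb P(W)$ is spanned by a ruling of that quadric.

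So $X^\perp=X$ for Type $\mathbf S$. For Type $\mathbf R$, the set $X^\perp$ is the union of the ambient model of Type $\mathbf S$ and a set of dimension at most $2$. This gives (2).

In a suitable chart, the span of a model of Type $\mathbf S$ imposes exactly that $M$ be alternating, so the intersection is reduced. A twisted cubic is cut out by quadrics, so (1) follows for Type $\mathbf R$ as well.

*Type $\mathbf T$.* The point $p_{xy}=[l_xl_y]$ is linear in $l_y$. The coordinates of $h_{xy}$ are the quadratic monomials in $l_y \bmod l_x$. Their products span the cubics singular at $[l_x]$, so $r=7$. Lemma 2.1(1) gives $\dim(L_X\cap S_{W_x})=3$, which is generic reducedness.

Let $W\in X^\perp$. It is a net of conics in which every line occurs as a component, so all its members are reducible. If all are squares, then $\operatorname{char}k=2$ and $W=\{l^2\mid l\in B\}$. This classical plane is the further point.

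Otherwise a general member is a pair of distinct lines. There the hypersurface of reducible conics is smooth, and its tangent hyperplane consists of the conics through the node. So the node is a base point of $W$. If the base locus were finite, all components of all members would pass through one point, a contradiction. Hence $W$ has a fixed line, and $W\in X$. ∎

### 2.3. Morin's Theorem in every characteristic

**Theorem 2.5.** *Every family lies in a model of Type $\mathcal A$, $\mathcal A^\vee$, $\mathcal C$, $\mathbf S$, $\mathbf T$ or $\mathbf T^\vee$, or else $\operatorname{char}k=2$ and it is a model of Type $\Xi$.*

We need three lemmas. Let $\Theta$ be a non-elementary curve and $C$ its normalization. For generic $t$, the maps $x\mapsto p_{tx}$ and $x\mapsto h_{tx}$ extend to morphisms $p_t,h_t$ on $C$, and $p_t(z)\subset W_z$ for every $z$.

For independent $t,s$ define
$$g_{ts}\colon C\to\mathbb P(W_t/p_{ts})\cong\mathbb P^1,\qquad g_{ts}(x):=p_{ts}+p_{tx}=W_t\cap h_{sx}.\tag{2.2}$$
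The equality holds for generic $x$ because three independent planes span $V$. So $g_{ts}$ factors through both $p_t$ and $h_s$.

Write $g\simeq g'$ if two maps to projective lines differ by an isomorphism of their targets. Separable maps with the same generic fibres are equivalent in this sense. For the dual family, the map with indices $s,t$ sends $x$ to the annihilator of $W_s+g_{ts}(x)$. It is therefore equivalent to $g_{ts}$.

**Lemma 2.6.**

1. *The maps $p_t$, $h_t$ and $g_{ts}$ are separable onto their images.*
2. *Let $t,x$ be independent. If $z\ne x$ and $p_t(z)=p_t(x)$, then $z$ is generic over $k(x)$. The same holds for $h_t$.*

*Proof.* For independent $t_1,t_2,t_3$, the points $p_{t_i}(x)$ span $W_x$. If $dp_t=0$, then $C\to G$ would have zero differential, although it is birational onto $\Theta$. The case of $h_t$ is dual. For independent $t,s,x$, the point $p_{ts}$ is not on the tangent line to $p_t(C)$ at $p_{tx}$. Hence $dg_{ts}\neq0$.

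In (2), suppose $z$ is algebraic over $k(x)$. Then $t$ is generic over $k(x,z)$ and $p_x(t)\subset W_z$. Hence $W_z$ contains the span $W_x$ of $p_x(C)$, so $z=x$. ∎

Fix independent $x_1,\dots,x_4$ and vectors $e_{ij}=e_{ji}$ spanning $p_{x_ix_j}$. For $y$ generic over these points write
$$p_{x_iy}=\Big[\sum_{j\ne i}\gamma_{ij}(y)\,e_{ij}\Big].$$
All $\gamma_{ij}(y)$ are nonzero, because $a=3$. For $\{i,j,j',j''\}=\{1,2,3,4\}$,
$$\gamma_{ij}/\gamma_{ij'}\simeq g_{x_ix_{j''}},\quad\text{and this function has a pole at }x_j\text{ and a zero at }x_{j'}.\tag{2.3}$$

**Lemma 2.7.** *Let $x\mapsto W'_x$ be a second map from $C$ onto a non-elementary family, with $g'_{ts}\simeq g_{ts}$ for independent $t,s$. Then one projectivity takes $W_x$ to $W'_x$ for all $x$.*

*Proof.* Take a fifth independent point $x_5$. The four points $p_{x_ix_5}$ lie in $W_{x_5}$, and any three span it. Choose representatives with sum zero, so that $\gamma_{ij}(x_5)=-\gamma_{ji}(x_5)$. Rescale the $e_{ij}$ so that $\gamma_{ij}(x_5)=1$ for $i<j$.

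Do the same for the second family and identify the two bases. By (2.3), the functions $\gamma_{ij}/\gamma_{ij'}$ and $\gamma'_{ij}/\gamma'_{ij'}$ differ by an automorphism of $\mathbb P^1$. They take the same three distinct values at $x_j,x_{j'},x_5$, so they are equal. Hence $p_{x_iy}=p'_{x_iy}$ for all $i$, and $W_y=W'_y$. ∎

Let $\Phi$ be a generic fibre of $g_{ts}$. Its points are generic over $k(t,s)$. Define three equivalence relations on $\Phi$:
$$x\sim_1y\iff p_{tx}=p_{ty},\qquad x\sim_2y\iff h_{sx}=h_{sy},\qquad x\sim_3y\iff g_{st}(x)=g_{st}(y).$$
Their classes are generic fibres of $p_t$, $h_s$ and $(g_{ts},g_{st})$ respectively. So all classes of any one relation have the same size.

**Lemma 2.8.** *Either one of the three relations has a single class, or $\Phi$ has four elements and the relations are its three partitions into pairs.*

*Proof.* We first show that any $x,y\in\Phi$ satisfy at least one relation. Suppose $x\not\sim_1y$ and $x\not\sim_3y$. By the first condition $p_{tx}$ and $p_{ty}$ span $g_{ts}(x)$, so $p_{ts}\subset W_x+W_y$. By the second, $p_{ts},p_{sx},p_{sy}$ span $W_s$, so $W_s\subset W_x+W_y$. Since $\dim(W_x+W_y)\le5$, we get $h_{sx}=W_x+W_y=h_{sy}$.

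Next, suppose $x\sim_1y$ and $x\sim_2y$. Then $y$ is algebraic over both $k(x,t)$ and $k(x,s)$, hence over $k(x)$. By Lemma 2.6(2), $y=x$.

The rest resembles the classical argument for a group covered by three proper subgroups. Suppose that no relation has a single class, so that every class has at most $|\Phi|/2$ elements. Given $x$, there is $y\notin[x]_1\cup[x]_2$, and then $y\sim_3x$.

Any $z\notin[x]_3$ is related to each of $x,y$ by $\sim_1$ or $\sim_2$, and not to both by the same one. So $z$ lies in $[x]_1\cap[y]_2$ or in $[x]_2\cap[y]_1$. Each of these sets has at most one element. On the other hand $|\Phi\setminus[x]_3|\ge|[x]_3|\ge2$. So equality holds throughout, and the lemma follows. ∎

*Proof of Theorem 2.5.* First let $\Theta$ be a curve. We may assume it is non-elementary. Lemma 2.8 leaves four cases.

**(a) The relation $\sim_3$ has one class.** The maps $g_{ts}$ and $g_{st}$ have the same degree, so $g_{ts}\simeq g_{st}$. By (2.3), the functions
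$$\frac{\gamma_{12}\gamma_{43}}{\gamma_{13}\gamma_{42}},\qquad \frac{\gamma_{12}\gamma_{34}}{\gamma_{14}\gamma_{32}}$$
are nonzero constants.

In coordinates $X_{ij}$ dual to the $e_{ij}$, the quadrics containing $W_{x_1},\dots,W_{x_4}$ are
$$q=\lambda X_{12}X_{34}+\lambda'X_{13}X_{24}+\lambda''X_{14}X_{23}.$$
Such a $q$ vanishes on the lines joining $p_{x_1y}$ to $p_{x_4y}$ and to $p_{x_3y}$ exactly when
$$\lambda\gamma_{12}\gamma_{43}+\lambda'\gamma_{13}\gamma_{42}=0,\qquad \lambda\gamma_{12}\gamma_{34}+\lambda''\gamma_{14}\gamma_{32}=0 .$$
Up to scale there is one solution. It does not depend on $y$, and it defines a smooth quadric. On $\mathbb P(W_y)$ this $q$ vanishes on the two lines and at $p_{x_2y}$, which lies on neither. Hence $q|_{W_y}=0$. So $\Theta$ lies in a model of Type $\mathbf S$.

The same equations show that a non-elementary family lies on at most one quadric.

**(b) The relation $\sim_2$ has one class.** The generic fibres of $g_{ts}$ are those of $h_s$. Hence $g_{ts}\simeq g_{t_0s}$ for independent $t_0,t,s$.

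Extend $k$ so that $t_0$ is defined over it. Put $B:=W_{t_0}$, $l:=p_{t_0}$ and $W'_x:=l(x)\cdot B\subset\operatorname{Sym}^2B$. This family is non-elementary, and $g'_{ts}$ is the projection of $l$ from $l(s)$, namely $g_{t_0s}$. By Lemma 2.7, $\Theta$ lies in a model of Type $\mathbf T$.

**(c) The relation $\sim_1$ has one class.** The dual family is in case (b), so $\Theta$ lies in a model of Type $\mathbf T^\vee$.

**(d) The relations are the three pairings of four points.** The maps $p_t$ and $h_s$ are separable double covers of their images. Let $\sigma_t$ and $\tau_s$ be their involutions. They are distinct, they commute, and $g_{ts}$ is the quotient by the group they generate.

By Lemma 2.6(2), neither involution is defined over $k$. Letting $t$ and $s$ run through independent points, we get two infinite sets of involutions. Each member of one set commutes with each member of the other.

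In particular $C$ has genus at most $1$. On an elliptic curve all but finitely many involutions have the form $x\mapsto e-x$, and two of these commute only if $2e=2e'$. So $C\cong\mathbb P^1$.

If $\operatorname{char}k\neq2$, an involution of $\mathbb P^1$ is determined by its two fixed points, and any other involution commuting with it exchanges them. So at most one further involution commutes with two given ones. Therefore $\operatorname{char}k=2$.

Now each involution has one fixed point, and commuting involutions share it. This point is algebraic over both $k(t)$ and $k(s)$, so it lies in $C(k)$. Call it $\infty$. Then $\sigma_t(x)=x+u_t$, with $u_t$ algebraic over $k(t)$.

For independent $t,x$ put $z:=\sigma_t(x)$. Then $z\ne t$, the point $z$ is generic over $k(x)$, and $p_{tx}\subset W_z$. So $p_x(z)=p_x(t)$, that is, $z=\sigma_x(t)$. Hence $u_t+t=u_x+x$, and this element must lie in $k$. The dual argument applies to $\tau$. After a translation of the coordinate,
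$$\sigma_t(x)=x+t,\qquad \tau_s(x)=x+s+\kappa,\qquad \kappa\in k.$$

If $\kappa=0$, then $\sigma_t=\tau_t$ preserves $g_{st}$, so $\sim_1$ and $\sim_3$ coincide. This is excluded, so we may rescale the coordinate to get
$$\sigma_t(x)=x+t,\qquad\tau_s(x)=x+s+1.\tag{2.4}$$
This determines $g_{ts}$ up to equivalence. By Lemma 2.7, all curves in case (d) are projectively equivalent. By Claim 2.3, a model of Type $\Xi$ is in none of the cases (a)–(c), so it is in case (d). Hence $\Theta$ has Type $\Xi$.

Finally let $\dim\Theta\ge2$. Choose finitely many points of $\Theta$ spanning $L_\Theta$, and $15$ further points on a hyperplane section. There is an irreducible curve in $\Theta$ through all of them. It spans $L_\Theta$ and has degree at least $15$. So it lies in a model $X$ of one of the six classical Types. Then $\Theta\subset\Theta_{L_X}$, and Proposition 2.4(1) gives $\Theta\subset X$. ∎

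**Remark 2.9.** A projectivity preserving a model of Type $\Xi$ induces an automorphism $\theta$ of $C$ compatible with (2.4). Thus $\theta$ is affine, $\theta(x+t)=\theta(x)+\theta(t)$, and $\theta(x+s+1)=\theta(x)+\theta(s)+1$. So $\theta$ is the identity. By Lemma 2.2(2) the projectivity is trivial, and $o=35$.

## 3. Lagrangians in $\Sigma^d_\infty$

### 3.1. Positive-dimensional components of $\Theta_A$

**Proposition 3.1.** *Every family $\Theta$ lies in a model $X$ with $c(X)\le c(\Theta)$.*

*Proof.* If two independent planes meet in dimension $2$, take $X$ of Type $\mathcal F$ or $\mathcal F^\vee$. Otherwise we apply Lemma 2.1 and go through the values of $(a,b)$.

**The cases $a=1$ or $b=1$.** If $(a,b)$ is $(1,1)$, $(1,2)$ or $(1,3)$, then $\Theta$ lies in a model of Type $\mathcal D$, $\mathcal E$ or $\mathcal A$ respectively. In each case $c(X)=b\le c(\Theta)$. The cases $(2,1)$ and $(3,1)$ are dual.

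**The case $(2,2)$.** Here $\Theta\subset I_U$. If $r=4$, take $X=I_U$. Suppose $r\le3$.

Let $(\lambda_y,\mu_y)$ be the image of $W_y$ in $\mathbb P(U^\vee)\times\mathbb P(V/U)$. Then $p_{xy}$ corresponds to the line $\overline{\lambda_x\lambda_y}$, and $h_{xy}$ to the line $\overline{\mu_x\mu_y}$. Since $a=b=2$, neither the $\lambda_y$ nor the $\mu_y$ are collinear.

As $r\le3$, a nonzero bilinear form vanishes on the pairs $(p_{xy},h_{xy})$. It is nondegenerate, because $\Theta$ is irreducible and neither entry is constant. So $\overline{\lambda_x\lambda_y}\mapsto\overline{\mu_x\mu_y}$ is induced by a projectivity of pencils.

Take independent $x_1,\dots,x_4$, and identify the two projective planes so that $\lambda_{x_i}=\mu_{x_i}$. For $x=x_1$ and $x=x_2$ the projectivity fixes three lines, so it is the identity. Hence $\lambda_y=\mu_y$ for generic $y$. Thus $\Theta$ lies in a model of Type $\mathbf Q$, and $c(\Theta)\geq r=3$.

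**The case $(3,3)$.** Apply Theorem 2.5. Type $\Xi$ needs no argument.

Suppose $\Theta$ lies in a model of Type $\mathbf T$ or $\mathbf T^\vee$, and corresponds to $D\subset\mathbb P^2$. If $D=\mathbb P^2$, or $D$ is a curve of degree at least $3$, then $c(\Theta)\ge7$. The curve $D$ cannot be a line, since $\Theta$ is non-elementary. If $D$ is a conic, then $g_{ts}$ has degree $1$, and case (a) above puts $\Theta$ in a model of Type $\mathbf S$.

Suppose finally that $\Theta$ lies in a model of Type $\mathbf S$, and corresponds to $D\subset\mathbb P^3$. Since $a=3$, the variety $D$ is nondegenerate. We have
$$c(\Theta)=9-\dim D-h^0(\mathcal I_D(2)).$$
A nondegenerate surface lies on at most one quadric. A nondegenerate curve on two quadrics is their complete intersection or a twisted cubic. So either $c(\Theta)\ge6$, or $\Theta$ is itself a model of Type $\mathbf R$. ∎

### 3.2. General linear sections of the models

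Let $X$ be a model, let $1\le d\le n$, and put $\ell:=c(X)+d+1$. Let $L\subset L_X$ be a general subspace of dimension $\ell$, and put $Z:=X\cap\mathbb P(L)$.

By Bertini's theorem for hyperplane sections, valid in every characteristic [J], the variety $Z$ is integral of dimension $d$ and degree $\deg X$. It spans $L$. Thus $L$ is the span of $\ell$ general points of $X$.

**Lemma 3.2.** *The variety $Z$ lies in no other model of the same Type as $X$. If $X$ has Type $\mathcal E$, $\mathcal A$ or $\mathbf T$, or has Type $\mathcal F$ and $d\ge2$, then $Z$ lies in no model of the dual Type.*

*Proof.* We use that $Z$ contains $\ell$ general planes of $X$.

For Type $\mathcal F$ their intersection is $V_2$, and their sum has dimension $d+3$. For Type $\mathcal D$ the intersection is $V_1$ and the sum is $V_5$. For Types $\mathcal E$ and $\mathcal A$ the intersection is $V_1$ and the sum is $V$.

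It remains to recover $U$ in Type $\mathcal E$. Suppose also $Z\subset I_{U'}$, with $V_1\subset U'\ne U$. Each plane of $Z$ then either lies in $U+U'\neq V$, or contains $U\cap U'$ with $\dim(U\cap U')=2$. By irreducibility one alternative holds for all of them, a contradiction.

For Types $\mathcal C$ and $\mathbf Q$, the space $U$ is spanned by the $p_{xy}$. In Type $\mathbf Q$, four general planes determine $\phi$.

For Types $\mathbf R$ and $\Xi$ we have $Z=X$. For Types $\mathbf S$ and $\mathbf T$ we may assume $d=1$, and $Z$ is non-elementary by Lemma 2.2(1). Type $\mathbf S$ follows from the uniqueness of the quadric, noted in case (a).

In Type $\mathbf T$, the map $l\colon Z\to\mathbb P(B)$ is projectively equivalent to $p_t$. So two models containing $Z$ differ by a projectivity fixing every plane of $Z$, and Lemma 2.2(2) applies. Since $p_t(Z)$ is a cubic, $Z$ lies in no model of Type $\mathbf T^\vee$.

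The dual Types follow by duality. ∎

The reduction to $L^\perp/L$ in the next proof, and the argument for reducedness, follow [OG2, Proposition 3.20].

**Proposition 3.3.** *Let $A$ be a general Lagrangian containing $L$. Then $\Theta_A$ is generically reduced along $Z$. Its support is $Z$, except for one further point when $\operatorname{char}k=2$, $d=2$ and $X$ has Type $\mathbf T$ or $\mathbf T^\vee$.*

*Proof.* The symplectic form makes $L_X$ a linear system on the ninefold $G$, with base locus $X^\perp$. The set $Z^\perp$ is cut out by $\ell$ general members. Hence
$$\dim(Z^\perp\setminus X^\perp)\le9-\ell .$$
By Proposition 2.4(2), the image in $L^\perp/L$ of the cone over $X^\perp$ has dimension at most $(10-m)+(m-\ell)$. So the image of the cone over all of $Z^\perp$ has dimension at most $10-\ell$.

The symplectic space $L^\perp/L$ has dimension $2(10-\ell)$. Containing a given line is a condition of codimension $10-\ell$ on its Lagrangians. So a general $A/L$ meets that image only in $0$. Since $\Theta_A\subset Z^\perp$, the schemes $\Theta_A$ and $\Theta_L$ have the same support. Proposition 2.4(1) describes it.

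By Proposition 2.4(1) and Bertini, a general $W\in Z$ satisfies $\dim(L\cap S_W)=d+1$. The image of $S_W\cap L^\perp$ in $L^\perp/L$ is isotropic, so a general $A/L$ meets it trivially. Then $A\cap S_W=L\cap S_W$, and $\Theta_A$ is smooth at $W$. ∎

### 3.3. The irreducible decomposition

**Definition 3.4.** Fix a Type $\mathsf X$ and $1\le d\le n$. Let $\mathbb B^d_{\mathsf X}$ be the closure of the set of $A\in\mathbb{LG}$ such that
$$\dim(A\cap L_X)\ge c(X)+d+1\tag{3.1}$$
for some model $X$ of Type $\mathsf X$.

**Theorem 3.5.** *Let $k$ be algebraically closed of any characteristic, and let $d\ge1$.*

1. *A Lagrangian $A$ has $\dim\Theta_A\ge d$ if and only if (3.1) holds for some model $X$.*
2. *The irreducible components of $\Sigma^d_\infty$ are the sets $\mathbb B^d_{\mathsf X}$, where $\mathsf X$ runs over the Types with $n\ge d$. They are pairwise distinct, except that $\mathbb B^1_{\mathcal F}=\mathbb B^1_{\mathcal F^\vee}$.*
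3. *With $\ell=c(X)+d+1$,*
$$\dim\mathbb B^d_{\mathsf X}=o+\ell(m-\ell)+\binom{11-\ell}{2}.$$

*The resulting codimensions are those of Table 2. The set $\Sigma^d_\infty$ is empty for $d\ge7$.*

**Table 2. Codimension of $\mathbb B^d_{\mathsf X}$ in $\mathbb{LG}$.**

| Type | $d=1$ | $2$ | $3$ | $4$ | $5$ | $6$ |
|---|---|---|---|---|---|---|
| $\mathcal F,\mathcal F^\vee$ | 7 | 16 | 26 | | | |
| $\mathcal D$ | 9 | 17 | 26 | 36 | | |
| $\mathcal E,\mathcal E^\vee$ | 11 | 19 | 28 | 38 | | |
| $\mathbf Q$ | 13 | 22 | 32 | | | |
| $\mathcal A,\mathcal A^\vee$ | 10 | 16 | 23 | 31 | 40 | 50 |
| $\mathcal C$ | 12 | 19 | 27 | 36 | 46 | |
| $\mathbf R$ | 17 | | | | | |
| $\mathbf S$ | 16 | 25 | 35 | | | |
| $\mathbf T,\mathbf T^\vee$ | 18 | 28 | | | | |
| $\Xi$ (characteristic 2 only) | 20 | | | | | |

*Proof.* (1) If (3.1) holds, then $\mathbb P(A\cap L_X)$ meets $X$ in dimension at least $d$. Conversely, let $\Theta$ be a component of $\Theta_A$ of dimension at least $d$, and take $X$ as in Proposition 3.1. Then
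$$\dim(A\cap L_X)\ge\dim L_\Theta=c(\Theta)+\dim\Theta+1\ge c(X)+d+1 .$$

(3) Consider the triples $(X,L,A)$ with $X$ of Type $\mathsf X$, $L\subset L_X\cap A$ and $\dim L=\ell$. They form an irreducible variety of the stated dimension, which dominates $\mathbb B^d_{\mathsf X}$. On a dense open set of triples, $A$ determines $Z$ by Proposition 3.3. In turn $Z$ determines its span $L$, and it determines $X$ by Lemma 3.2. So $\mathbb B^d_{\mathsf X}$ is irreducible of that dimension.

(2) By (1), the closed set $\Sigma^d_\infty$ is the union of the $\mathbb B^d_{\mathsf X}$. A line in $G$ lies in models of both Types $\mathcal F$ and $\mathcal F^\vee$, which gives the stated equality. We exclude all other inclusions.

Suppose $\mathbb B^d_{\mathsf X}\subset\mathbb B^d_{\mathsf X'}$ with $\mathsf X\ne\mathsf X'$. A general $A\in\mathbb B^d_{\mathsf X}$ is the limit of a one-parameter family of Lagrangians to which Proposition 3.3 applies with Type $\mathsf X'$. The flat limit of the corresponding varieties $Z'$ is a $d$-dimensional subscheme of $\Theta_A$. The only $d$-dimensional component of $\Theta_A$ is $Z$, and it has multiplicity one. Hence $\deg Z'=\deg Z$. By Table 1, the two Types are dual to each other, or they are $\mathcal C$ and $\mathbf R$.

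For dual Types the two loci have the same dimension, so they would be equal. This contradicts Lemma 3.2, except for Type $\mathcal F$ with $d=1$.

The locus $\mathbb B^1_{\mathcal C}$ has larger dimension than $\mathbb B^1_{\mathbf R}$. If $\mathbb B^1_{\mathbf R}\subset\mathbb B^1_{\mathcal C}$, then taking the limit of the planes $U$ would put a model of Type $\mathbf R$ inside some $I_U$. That model is non-elementary, a contradiction. ∎

### 3.4. Lagrangians that do not define a sextic

**Corollary 3.6.** *If $\operatorname{char}k\ne2$, the irreducible decomposition of $\mathbb N(V)$ is*
$$\mathbb N(V)=\mathbb B^3_{\mathcal A}\cup\mathbb B^3_{\mathcal F}\cup\mathbb B^3_{\mathcal C}\cup\mathbb B^3_{\mathcal E}\cup\mathbb B^3_{\mathbf Q}.$$
*The components have codimensions $23,26,27,28,32$ respectively.*

*Proof.* We first show that $A\in\mathbb N(V)$ if and only if the planes of $\Theta_A$ cover $\mathbb P(V)$. Over $\mathbb C$ this is [OG2, Claim 2.11]. If the planes cover $\mathbb P(V)$, then clearly $Y_A=\mathbb P(V)$.

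Conversely, suppose $Y_A=\mathbb P(V)$. On a dense open subset of $V$ there is a regular map $v\mapsto\alpha(v)\in A\setminus\{0\}$ with $v\wedge\alpha(v)=0$. Differentiating in a direction $w$ gives
$$w\wedge\alpha+v\wedge\dot\alpha=0,\qquad\dot\alpha\in A .$$
Write $\alpha=v\wedge\beta$ and multiply by $\beta$. Since $\alpha\wedge\dot\alpha=0$, we get $w\wedge v\wedge\beta\wedge\beta=0$ for every $w$. As $\operatorname{char}k\neq2$, the form $\beta$ is decomposable modulo $v$. So $\alpha$ defines a plane of $\Theta_A$ containing $v$. The union of the planes is closed, so it is $\mathbb P(V)$.

Now let $A\in\mathbb N(V)$. The planes of a single component $\Theta\subset\Theta_A$ cover $\mathbb P(V)$, so $\dim\Theta\ge3$. The model $X$ of Proposition 3.1 satisfies (3.1) with $d=3$, and its planes cover $\mathbb P(V)$. Among the models with $n\ge3$, this happens exactly for Types $\mathcal A,\mathcal F,\mathcal C,\mathcal E,\mathbf Q$. The planes of the others lie in a hyperplane or a quadric.

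Conversely, let $X$ have one of these five Types, and suppose (3.1) holds with $d=3$. The planes of $X$ through any given point form a closed set of dimension at least $n-3$. This set meets $\mathbb P(A\cap L_X)$, which has codimension at most $n-3$ in $\mathbb P(L_X)$. Hence $A\in\mathbb N(V)$.

Since $\mathbb N(V)$ is closed, it equals the stated union. Theorem 3.5 gives irredundancy and the codimensions. ∎
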